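\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{problem}[subsection]{Problem}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\trace}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\ML}{\mathscr{M}_L}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\Ob}{{\overline\Omega}}
\newcommand{\step}[1]{\par\smallskip\emph{#1}}

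\begin{document}

\title{Regularity and multiplicity of optimal reinforcing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an elastic membrane under a bounded load, stiffened by a connected one-dimensional structure of given mass. Alberti, Buttazzo, Guarino Lo Bianco and Oudet proved that an optimal structure exists if it may carry a real multiplicity $\theta\ge1$, and asked whether $\theta$ is bounded and the structure is regular. We prove that $\theta$ is bounded and that, inside the membrane, the structure is a locally finite network of $C^{2,\beta}$ arcs outside a relatively closed, nowhere dense subset, where its density is at least $2$. Moreover $\theta\le2$ except on straight segments that exchange no force with the membrane, and these are absent for generic smooth loads. If the load is Lipschitz and the reinforcement is stiff enough, then $\theta=1$ and the exceptional subset is empty; in particular the problem without multiplicities has a solution.
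\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in $\R^2$, occupied by a membrane which is clamped along $\bd\Omega$ and subject to a vertical load $f$. A stiffener is a positive measure $\mu$ on $\Ob$. A displacement $\phi$ has energy
\[
E(\mu,\phi):=\frac12\int_\Omega|\nabla\phi|^2dx+\frac m2\int_\Omega|\nabla\phi|^2d\mu-\int_\Omega f\phi\,dx\,,
\]
where $m>0$ is the stiffness of the reinforcing material, and the compliance of the structure is
\[
\CC(\mu):=-\inf\big\{E(\mu,\phi)\colon\phi\in C^\infty_c(\Omega)\big\}\,.
\]
In \cite{abgo}, Alberti, Buttazzo, Guarino Lo Bianco and Oudet looked for the best network of length at most $L$. Allowing networks to touch the boundary, the problem is
\begin{equation}\label{orig}
\min\big\{\CC(\HH^1\trace S)\colon S\subset\Ob\text{ compact and connected},\ \HH^1(S)\le L\big\}\,.
\end{equation}
Since length can concentrate along minimizing sequences, they passed to the relaxed problem
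\begin{equation}\label{relax}
\min\big\{\CC(\mu)\colon\mu\in\ML\big\}\,,
\end{equation}
where $\ML$ consists of the measures on $\Ob$ of mass at most $L$ whose support $S$ is connected and satisfies $\mu\ge\HH^1\trace S$ (see \cite[Proposition~2.1]{abgo}). They showed that \eqref{relax} has a solution $\mu=\theta\,\HH^1\trace S$ with $\theta\ge1$.

That result gives only a continuum of finite length and an integrable function on it. In \cite[Problem~6.5(b),(d)]{abgo} it is asked whether $\theta$ is bounded and regular, whether $S$ is smooth away from finitely many branching points under suitable assumptions on the data, and which conditions the angles satisfy. Similar questions appear in \cite{bm} for the principal eigenvalue. The purpose of this paper is to develop an interior regularity theory for \eqref{relax}.

\subsection{The role of multiplicity two}
We prove that $\theta$ is bounded, that the free ends of $S$ do not accumulate in $\Omega$, and that away from them $S$ is locally covered by finitely many Lipschitz graphs. Near every point of $\Omega$ where the density of $\mu$ is less than $2$, the set $S$ is a finite network, and its angles obey an explicit balance law (Theorem~\ref{main}).

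The number $2$ has a mechanical meaning. A line of multiplicity at least $2$ can be divided lengthwise into two admissible lines, and any force exerted by the membrane tends to separate them. We use this to show that, for generic smooth loads,
\[
1\le\theta\le2
\]
for every solution and all values of $m$ and $L$ (Theorem~\ref{two}). Thus a large flux must be carried by many lines, and cannot be carried by a single thick one.

\subsection{Existence without multiplicities}
If $f$ is Lipschitz and $m$ exceeds a threshold depending on $\Omega$, $f$ and $L$, every solution of \eqref{relax} has $\theta=1$. Hence the original problem \eqref{orig} has solutions, and all of them are locally finite networks in $\Omega$ (Theorem~\ref{stiff}).

\subsection{Comparison with related problems}
The closest earlier result concerns sets on which the displacement is required to vanish. For that problem, with a length penalization, Chambolle, Lamboley, Lemenant and Stepanov \cite{clls} proved that minimizers are locally finite networks with triple junctions. They used duality with the Mumford--Shah functional and the monotonicity formula of Bonnet \cite{bonnet}, and we use both ideas. Connected cracks in linear elasticity are studied in \cite{lln}, and proofs of the Mumford--Shah conjecture are given in \cite{dea,oai}. In all these works the line energy is the length. A line energy depending on the traces of the unknown is treated in \cite{kriv}, where the free boundary near a flat point consists of two graphs.

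Problem~\eqref{relax} presents two further difficulties. The displacement is not constant on $S$, so that energy can be stored in thin gaps between different branches. Moreover the dual line energy is additive for large fluxes, so that there is no first-order gain in merging nearly parallel lines. We handle the first difficulty by testing optimality with short connecting segments, which gives Dini-summable errors in Bonnet's formula. For the second we show that, away from its free ends, $S$ is the singular set of an almost convex Airy function. This function is a variant of L\'eger's formula \cite{leger}. The link between exactly stationary networks and convex functions is known (see the introduction of \cite{liang}), and our covering argument is borrowed from the theory of semiconvex functions \cite{aac}.

\subsection{Final remarks}
Our regularity results are interior ones. For general $m$ we do not prove that the exceptional set is empty, and for special loads we do not exclude straight segments with $\theta>2$; see Section~\ref{sopen}.

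\subsection*{Structure of the paper}
Section~\ref{sres} contains the statements, and Section~\ref{snec} the dual problem and the optimality conditions. The decay of the Dirichlet energy is studied in Section~\ref{sdec}. The three theorems are proved in Sections~\ref{sreg}, \ref{stwo} and~\ref{sstiff}. Some open questions are collected in Section~\ref{sopen}.

\section{Structure of solutions of the relaxed problem}\label{sres}

Throughout the paper $f\in L^\infty(\Omega)$ is not identically zero, $L>0$, and $u_0\in H^1_0(\Omega)$ solves $-\Delta u_0=f$. Every solution of \eqref{relax} has mass $L$ and the form $\mu=\theta\,\HH^1\trace S$ (Lemma~\ref{basic}). We denote by $u$ the corresponding displacement, and by $\tau$ and $\nu$ a unit tangent and a unit normal to $S$, with $\tau=(\nu_2,-\nu_1)$.

\subsection{Rigid solutions and line tension}\label{rigid}
We call a solution \emph{rigid} if $\theta=1$ a.e.\ and $\int_S\tau\cdot DX\,\tau\,d\HH^1=0$ for all $X\in C^\infty_c(\Omega;\R^2)$. Then $S\cap\Omega$ is a stationary integral $1$-varifold. By the theorem of Allard and Almgren \cite{aa} it is a locally finite union of segments, whose unit directions add up to zero at each vertex.

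For a solution which is not rigid there is a constant $c\in(0,\infty)$, determined by the Lagrange multiplier of the mass constraint, such that $|\bd_\tau u|\le c$ a.e.\ on $S$, with equality where $\theta>1$ (Proposition~\ref{mult}; compare \cite[Proposition~4.1]{abgo}). For rigid solutions we set $c:=\infty$. The \emph{tension} of the network is the function
\[
\frac\theta2\Big(1+\frac{|\bd_\tau u|^2}{c^2}\Big)\,.
\]

\subsection{Regular points, tips and junctions}
A point $x\in S\cap\Omega$ is called
\begin{itemize}
\item \emph{regular} if near $x$ the set $S$ is an open arc, of class $C^{2,\beta}$ for every $\beta<1$, on which $\theta$ is Lipschitz and up to which $u$ is of class $C^{1,\beta}$ from both sides;
\item a \emph{tip} if near $x$ the set $S$ is a simple arc ending at $x$, whose other points are regular;
\item a \emph{junction} if near $x$ the set $S$ consists of $k\ge3$ arcs leaving $x$ in distinct directions, whose other points are regular, and for some $\alpha>0$ each arc is $C^{1,\alpha}$, with $\theta$ and $\bd_\tau u$ of class $C^{0,\alpha}$, up to $x$.
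\end{itemize}
The remaining points of $S\cap\Omega$ form the \emph{exceptional set} $Z$. By definition $Z$ is closed in $\Omega$, and $S$ is a locally finite network in $\Omega\setminus Z$.

\begin{theorem}\label{main}
Let $\mu=\theta\,\HH^1\trace S$ be a solution of problem~\eqref{relax}.
\begin{itemize}
\item[\rm(i)] $\theta\le\max\{1,\|f\|_1/(mc)\}$ a.e. Moreover $r\le\mu(B_r(x))\le Cr$ for small $r$, locally uniformly in $x\in S\cap\Omega$.
\item[\rm(ii)] The tips have no accumulation point in $\Omega$. At every other point of $S\cap\Omega$ the set $S$ has a unique tangent cone, made of finitely many half-lines, and near that point it is contained in finitely many Lipschitz graphs.
\item[\rm(iii)] The set $Z$ is nowhere dense in $S\cap\Omega$, and
\[
\liminf_{r\to0}\frac{\mu(B_r(x))}{2r}\ge2\quad\text{for every }x\in Z\,.
\]
Moreover $\theta=2$ at $\HH^1$-a.e.\ point of $Z$.
\item[\rm(iv)] At a junction, the outgoing unit tangents weighted by the tensions of the arcs add up to zero.
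\end{itemize}
\end{theorem}

An open segment of regular points is called \emph{inert} if on it $\theta$ is a constant larger than $2$ and $\nabla u=c\tau$ from both sides, for a suitable orientation $\tau$. The equation $-\Delta u=f$ then holds across the segment.

\begin{theorem}\label{two}
Every solution of problem~\eqref{relax} satisfies $\theta\le2$ a.e.\ outside its inert segments. There are no inert segments in either of the following cases:
\begin{itemize}
\item[\rm(a)] $u_0$ is not real analytic along any segment, which is true for all $f$ in a residual subset of $C^\infty(\Ob)$;
\item[\rm(b)] $f$ is constant, $\bd\Omega$ contains no arc of a parabola, and $S$ contains no simple closed curve.
\end{itemize}
\end{theorem}

\begin{theorem}\label{stiff}
Let $f$ be Lipschitz. There is $m_0=m_0(\Omega,f,L)$ such that, for $m\ge m_0$, every solution of problem~\eqref{relax} has $\theta=1$ a.e.\ and $Z=\varnothing$. Hence problem~\eqref{orig} is solvable, and has the same solutions as \eqref{relax}. Unless the solution is rigid, exactly three arcs meet at each junction, with angles $2\pi/3+O(1/m)$.
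\end{theorem}

For rigid solutions the assertions on $\theta$ and $S$ follow from Subsection~\ref{rigid}. From Proposition~\ref{mult} on we therefore consider only solutions which are not rigid.

\section{Duality and necessary conditions of optimality}\label{snec}

We use standard facts on $BV$ functions from \cite{afp}, and write $D^\perp:=(D_2,-D_1)$.

\subsection{Displacement, flux and stream function}
Let $\mu$ be a finite measure whose support $S$ is a nondegenerate continuum with $\mu\ge\HH^1\trace S$, and let $\theta$ be its density with respect to $\HH^1\trace S$. Set $\|\phi\|_\mu^2:=\int|\nabla\phi|^2(dx+m\,d\mu)$. A minimizing sequence $\phi_n$ for $E(\mu,\cdot)$ is Cauchy in this norm. Its limit $u$ in the completion satisfies
\begin{equation}\label{square}
E(\mu,\phi)=-\CC(\mu)+\tfrac12\|\phi-u\|_\mu^2\,,\qquad\CC(\mu)=\tfrac12\|u\|_\mu^2=\tfrac12\int_\Omega fu\,dx\,.
\end{equation}
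Thus $\phi_n\to u$ in $H^1_0(\Omega)$, and $\nabla\phi_n$ has a limit $\xi$ in $L^2(\mu)$. Continua $\Gamma\subset S$ are arcwise connected, so that $\osc_\Gamma\phi\le\int_\Gamma|\bd_\tau\phi|\,d\HH^1$. Therefore $\phi_n$ converges uniformly on $S$. The limit agrees quasi-everywhere with $u$, and is absolutely continuous along arcs, with $\bd_\tau u=\xi\cdot\tau$.

The flux $J:=\nabla u\,dx+m\xi\mu$ satisfies $-\dive J=f$ in $\Omega$. Given a bounded field $G$ with $-\dive G=f$, in any disc contained in $\Omega$ we can write
\begin{equation}\label{stream}
J=G\,dx+D^\perp\psi\,,\qquad\psi\in BV\,.
\end{equation}
The singular part of $D\psi$ is concentrated on $S$, which has finite length, so it is a jump part. Consequently
\[
J=\nabla u\,dx+v\tau\,\HH^1\trace S\,,\qquad v=m\theta\,\bd_\tau u=\psi^+-\psi^-\,,
\]
and $\xi$ is tangential and vanishes a.e.\ for the singular part of $\mu$. On $\bd\Omega$ we have $v=0$.

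\subsection{Configurations}
A \emph{configuration} $\cf$ consists of a continuum $K\subset\Ob$, an integrable function $\vartheta\ge1$ on $K$, and a flux $J'=\sigma\,dx+v'\tau\,\HH^1\trace K$ on $\Omega$ with $-\dive J'=f$. Its cost and mass are
\[
Q(\cf):=\frac12\int_\Omega|\sigma|^2dx+\int_K\frac{v'^2}{2m\vartheta}\,d\HH^1\,,\qquad M(\cf):=\int_K\vartheta\,d\HH^1\,.
\]
Young's inequality gives $\CC(\vartheta\,\HH^1\trace K)\le Q(\cf)$, while $\CC(\mu)=Q(S,\theta,J)$. Hence, if $\mu$ solves \eqref{relax}, then $\cf_*:=(S,\theta,J)$ minimizes $Q$ under the constraint $M\le L$.

\begin{lemma}\label{basic}
If $\mu$ solves \eqref{relax}, then $\CC(\mu)<\CC(0)$, $v\not\equiv0$, $\mu=\theta\,\HH^1\trace S$ and $\mu(\Ob)=L$. Moreover $|v|\le\|f\|_1$ a.e., and for every Borel set $I\subset\R$
\begin{equation}\label{trunc}
\int_{\{u\in I\}}|\nabla u|^2dx+\int_{S\cap\{u\in I\}}|v|\,|\bd_\tau u|\,d\HH^1\le\|f\|_1|I|\,.
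\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_1$ be the length measure on a short segment where $u_0$ is not constant. If $\CC(\mu_1)=\CC(0)$, the displacement for $\mu_1$ would be $u_0$ with $\xi=0$, which is impossible. So $\CC(\mu)<\CC(0)$, and this excludes $v\equiv0$. If $\int_S\theta<L$, multiplying $\theta$ by a constant larger than $1$ would reduce $Q$. Hence $\int_S\theta=L$ and $\mu$ has no singular part.

Test $-\dive J=f$ with $g(\phi_n)$, where $g$ is smooth and nondecreasing, $g(0)=0$, and $g'$ has compact support. Since $|g|\le\|g'\|_1$, we obtain \eqref{trunc} in the limit. Choose $I=u(K)$, with $K$ a compact subset of an arc of $S$. Then $|I|\le\int_K|\bd_\tau u|$, so $\int_K(|v|-\|f\|_1)|\bd_\tau u|\le0$. Countably many arcs cover almost all of $S$, and the bound on $v$ follows.
\end{proof}

\subsection{Deformations}
Let $X\in C^\infty_c(\Omega;\R^2)$ and $\Phi_t:=\mathrm{id}+tX$. We deform a configuration by transporting $K$, $\vartheta$ and $v'$ with $\Phi_t$, and replacing $\sigma$ with
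\begin{equation}\label{deform}
\frac{D\Phi_t\,\sigma}{\det D\Phi_t}\circ\Phi_t^{-1}+Y_t\,,\qquad Y_t:=-\int_0^t\frac{fX}{\det D\Phi_s}\circ\Phi_s^{-1}\,ds\,.
\end{equation}
The result is a configuration, because $\int Y_t\cdot\nabla\phi=\int f(\phi-\phi\circ\Phi_t)$. Set $T(\sigma):=\sigma\otimes\sigma-\frac12|\sigma|^2\mathrm{Id}$. Since $Y_t\circ\Phi_t/t\to-fX$ in $L^2$, the derivatives at $t=0$ are
\[
\dot M=\int_K\vartheta\,\tau\cdot DX\tau\,,\qquad
\dot Q=\int_\Omega\big(T(\sigma):DX-f\sigma\cdot X\big)+\int_K\frac{v'^2}{2m\vartheta}\,\tau\cdot DX\tau\,.
\]
The remainders are $o(t)$, uniformly among configurations with bounded $Q$ and $M$.

\begin{proposition}\label{mult}
Let $\mu$ be a solution which is not rigid. There is $\lambda>0$ with the following properties, where $F:=Q+\lambda M$ and $c:=\sqrt{2\lambda/m}$.

{\rm(i)} We have
\begin{equation}\label{almin}
F(\cf_n)\ge F(\cf_*)-o\big(|M(\cf_n)-L|\big)
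\end{equation}
in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\cf_n$ is the deformation by $\mathrm{id}+t_nX$ of $(S,\theta+t_n\eta,J+t_nD^\perp\phi)$, where $t_n\to0$, $\phi\in C_c^\infty(\Omega)$, $\eta$ is bounded and $\theta+t_n\eta\ge1$;
\item[\rm(b)] $\cf_n=\cf_*$ outside discs in $\Omega$ whose radii tend to $0$, and the contributions of these discs to $Q(\cf_n)$ and $M(\cf_n)$ tend to $0$.
\end{itemize}
In case {\rm(b)} the error is $O(|M(\cf_n)-L|^2)$ if $\{\theta>1\}$ has positive length.

{\rm(ii)} $|\bd_\tau u|\le c$ a.e.\ on $S$, with equality a.e.\ on $\{\theta>1\}$.

{\rm(iii)} $\dot Q+\lambda\dot M=0$ for every deformation of $\cf_*$.

{\rm(iv)} Let $\mu'=\vartheta\,\HH^1\trace K$, with $K$ a continuum and $\vartheta\ge1$, have mass $L'\le L+7r$ and agree with $\mu$ outside a closed disc of radius $r$ in $\Omega$. If $r$ is small, then
\[
\CC(\mu')\ge\CC(\mu)-C(L'-L)_++C^{-1}(L-L')_+\,.
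\]
\end{proposition}

\begin{proof}
We fix a two-sided variation of $\cf_*$ with $\dot M=1$, which we call the corrector. If some set $\{\theta>1+\delta\}$ with $\delta>0$ has positive length, the corrector adds a constant to $\theta$ on that set. Otherwise it is a deformation, which exists because $\mu$ is not rigid. Let $\lambda:=-\dot Q$.

The corrector can be applied to $\cf_n$: in the first alternative we use the transported set in case (a), and its part outside the disc in case (b). The derivatives of $M$ and $Q$ at $\cf_n$ tend to $1$ and $-\lambda$, with uniform remainders. The mass $L$ is thus restored with a parameter $(1+o(1))(L-M(\cf_n))$, and the minimality of $\cf_*$ gives \eqref{almin}.

Case (a) gives (iii). It also gives $\int_S(\lambda-\frac m2|\bd_\tau u|^2)\eta\ge0$ for all admissible $\eta$. This proves (ii), and shows that $\lambda>0$ because $v\not\equiv0$. By (ii), where $\theta>1$ the function $\vartheta\mapsto v^2/(2m\vartheta)+\lambda\vartheta$ is critical at $\theta$, with uniformly bounded second derivative nearby. This gives the quadratic error.

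For (iv) with $L'>L$, apply the corrector to $\mu'$ and its optimal flux; the cost changes by $O(L'-L)$. If $L'<L$ we may assume $\CC(\mu')\le\frac12(\CC(\mu)+\CC(0))$. Let $Q_1$ be the line part of the cost of the optimal flux for $\mu'$. For every test function $\phi$,
\[
-E(0,\phi)\le\CC(\mu')+\|\nabla\phi\|_\infty(2mLQ_1)^{1/2}\,,
\]
so $Q_1$ is bounded away from $0$. Multiplying $\vartheta$ by $L/L'$ yields $\CC(\mu)\le\CC(\mu')-(1-L'/L)Q_1$.
\end{proof}

\subsection{Normalization}\label{normal}
Measuring lengths in units of $m$, and $u$ and $v$ in units of $mc$, we may assume $m=c=1$ and $\lambda=1/2$. We do so until the end of Section~\ref{stwo}. Then $\theta=\max\{1,|v|\}$, and we make the same choice of multiplicity for every competing flux. Thus
\[
F=\frac12\int_\Omega|\nabla u|^2dx+\int_Sh(v)\,d\HH^1\,,\qquad h(t):=|t|+\tfrac12(1-|t|)_+^2\,.
\]
The function $h$ is $1$-Lipschitz, $h(v)$ is the tension, $\bd_\tau u=h'(v)$, and $\theta/2\le h(v)\le\theta$. With $\gamma:=h(v)\,\HH^1\trace S$, statement (iii) becomes
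\begin{equation}\label{stat}
-\dive\big(T(\nabla u)\,dx+\tau\otimes\tau\,\gamma\big)=f\nabla u\quad\text{in }\Omega\,.
\end{equation}
From now on the centers of all discs lie in a fixed compact subset of $\Omega$ and the radii are small. Constants may depend on this set and on the solution.

\begin{lemma}\label{growth}
We have $\mu(B_r(x))+\int_{B_r(x)}|\nabla u|^2\le Cr$, and $\HH^1(S\cap B_r(x))\ge r$ if $x\in S$. Moreover $u\in C^{0,1/2}_{\rm loc}(\Omega)$, and locally $|\nabla u|^2\le C/\dist(\cdot,S)$.
\end{lemma}

\begin{proof}
The lower bound follows from connectedness. Let $x\in S$, $B:=B_r(x)$, and $\mu':=\mu\trace(\Ob\setminus B)+\HH^1\trace\bd B$. Given a test function $\phi$, let $I:=\phi(\bd B)$. Choose a smooth $g$ with $g(0)=0$, $0\le g'\le1$, $g'=0$ near $I$, and $\int(1-g')\le|I|+r$. Let $\tilde\phi$ be the test function equal to $g(\phi)$ outside $B$ and constant in $B$. By Poincar\'e's inequality
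\[
\Big|\int_\Omega f(\phi-\tilde\phi)\Big|\le Cr+Cr^{1/2}\|\nabla\phi\|_{L^2(\bd B)}+Cr^2\|\nabla\phi\|_{L^2(B)}\,.
\]
Together with \eqref{square} this gives
\[
E(\mu',\phi)\ge E(\mu,\tilde\phi)-Cr\ge-\CC(\mu)+\frac12\int_B|\nabla u|^2-Cr\,.
\]
Since $\mu'$ has mass $L-\mu(B)+2\pi r$, Proposition~\ref{mult}(iv) gives the upper bound for $x\in S$. The rest follows from interior estimates for $-\Delta u=f$ in $\Omega\setminus S$ and Morrey's lemma.
\end{proof}

The continuous representative of $u$ agrees on $S\cap\Omega$ with the function considered above, since both are continuous and they agree quasi-everywhere.

\section{Decay of the Dirichlet energy}\label{sdec}

We set
\[
\omega(x,r):=\frac1r\int_{B_r(x)}|\nabla u|^2dx\,,\qquad V(x,r):=\osc_{S\cap\overline B_r(x)}u\,.
\]
The function $u$ is Lipschitz for the intrinsic distance of $S$, but we do not know that this distance is comparable with the Euclidean one. The next lemma is a substitute.

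\begin{lemma}\label{osc}
Let $x\in S$ and $r_k:=2^{-k}r$.
\begin{itemize}
\item[\rm(i)] $V(x,r)^2\le Cr/|\log r|$.
\item[\rm(ii)] $\sum_{k\ge0}\big(V(x,r_k)/\sqrt{r_k}\big)^p\le C_p|\log r|^{-p/2}$ for $0<p\le1$.
\item[\rm(iii)] If $\delta\le r$, $y_l\in S\cap B_r(x)$, and the discs $B_{2\delta}(y_l)$ have bounded overlap, then $\sum_lV(y_l,\delta)^2\le C(\delta+r\delta^{1/3})$, where $C$ depends also on the overlap.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. Adding a segment.} Let $y,z\in S$ be at small distance $d>0$, and suppose that $|\phi(y)-\phi(z)|^2\le\rho\|\phi\|_\mu^2$ for all test functions. For $\mu':=\mu+\HH^1\trace[y,z]$ we get from \eqref{square}
\[
E(\mu',\phi)+\CC(\mu)\ge\frac12\|\phi-u\|_\mu^2+\frac{|\phi(y)-\phi(z)|^2}{2d}\ge\frac{|u(y)-u(z)|^2}{2(\rho+d)}\,.
\]
By Proposition~\ref{mult}(iv), $|u(y)-u(z)|^2\le Cd(\rho+d)$.

\step{Step 2. Local components.} Consider the components $\Gamma_i$ of $S\cap\overline B_{2R}(x)$ which meet $\overline B_R(x)$. Each of them reaches $\bd B_{2R}(x)$, so their number is bounded by Lemma~\ref{growth}. On $\Gamma_i$ we have $|u-a_i|\le CR$ for some constant $a_i$.

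Suppose that $n$ discs $\overline B_{s_l}(y_l)$, with $s_l\le R/4$, meet both $\Gamma_i$ and $\Gamma_j$, and that the annuli $B_{2s_l}(y_l)\setminus\overline B_{s_l}(y_l)$ have bounded overlap. Every concentric circle in these annuli meets both components. Given $\phi$, on one of these circles the square of its oscillation is at most $\frac Cn\int|\nabla\phi|^2dx$. Also $(\osc_{\Gamma_i}\phi)^2\le CR\|\phi\|_\mu^2$. So Step~1 applies with $\rho=C(1/n+R)$, and gives
\begin{equation}\label{aij}
|a_i-a_j|^2\le C\Big(\frac{\min_ls_l}n+R^2\Big)\,.
\end{equation}
Choosing $R=r^{2/3}$, $y_l=x$ and $s_l=2^lr$ we obtain (i).

\step{Step 3. Proof of {\rm(ii)}.} For $r_k\in[R^{3/2},R]$, the number $V(x,r_k)$ differs by at most $CR$ from some $|a_i-a_j|$. By (i), this pair satisfies $|a_i-a_j|/\sqrt{r_k}\le C|\log R|^{-1/2}$. For a fixed pair these quotients belong to a geometric progression, and the number of pairs is bounded. This range of scales therefore contributes at most $C_p(|\log R|^{-p/2}+R^{p/4})$. Now sum over $R=r^{(3/2)^l}$, $l\ge0$.

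\step{Step 4. Proof of {\rm(iii)}.} Let $R:=\delta^{2/3}$ and consider the points $y_l$ in a disc of radius $R/2$ centered on $S$. There are at most $CR/\delta$ of them. Assign to each one a pair of components meeting $\overline B_\delta(y_l)$ with $V(y_l,\delta)\le|a_i-a_j|+CR$. By \eqref{aij}, a pair which is used $n$ times contributes at most $C(\delta+nR^2)\le C\delta$ to the sum. Finally, $C(1+r/R)$ such discs cover $S\cap B_r(x)$.
\end{proof}

\subsection{Subtracting the values on the network}
Let $\tilde u$ be the Whitney extension of the restriction of $u$ to the part of $S$ in a large compact subset of $\Omega$. On a Whitney square of side $\delta$ we have $|\nabla\tilde u|\le CV(y,C\delta)/\delta$, where $y$ is a nearest point of $S$. For $x\in S$, at most $Cr/\delta$ such squares meet $B_r(x)$. Lemma~\ref{osc}(iii) gives, for an absolute constant $\Lambda$ and summing over dyadic $\delta\le Cr$,
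\begin{equation}\label{whit}
\begin{split}
\int_{B_r(x)}|\nabla\tilde u|^2&\le C\sum_\delta\min\Big\{\frac r\delta V(x,\Lambda r)^2,\ \delta+r\delta^{1/3}\Big\}\\
&\le C\big(\sqrt r\,V(x,\Lambda r)+r^{4/3}\big)\,.
\end{split}
\end{equation}
Since $\tilde u$ is continuous and almost every line meets $S$ in a finite set, $\tilde u\in H^1_{\rm loc}$. The function $w:=u-\tilde u$ is continuous and vanishes on $S$ in the region considered, and $|w|\le C\sqrt r$ in $B_r(x)$. After a cut-off it can be used to test $-\Delta u=f$ in $\Omega\setminus S$.

For a large constant $C$ we set $b(x,r):=C\big(V(x,2\Lambda r)/\sqrt r\big)^{1/2}+Cr^{1/6}$. By Lemma~\ref{osc}(ii),
\begin{equation}\label{bdini}
\sum_{k\ge0}b(x,2^{-k}r)^{1/3}\to0\quad\text{as $r\to0$, uniformly in $x\in S$.}
\end{equation}

\begin{proposition}\label{mono}
Let $x\in S$. Then $\omega(x,s)\le\omega(x,s')+b(x,r)$ for $r\le s\le s'\le2r$. Moreover there are $\eps_0>0$ and $q<1$ such that
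\[
\omega(x,2r)\le\eps_0\quad\Longrightarrow\quad\omega(x,r)\le q\,\omega(x,2r)+b(x,r)\,.
\]
\end{proposition}

\begin{proof}
Let $H(\rho):=\int_{B_\rho(x)}|\nabla w|^2$, and let $\alpha(\rho)\le2\pi$ be the largest angle of an arc of $\bd B_\rho(x)\setminus S$. Following \cite{bonnet,clls}, we integrate by parts and apply Wirtinger's inequality on each arc. For a.e.\ $\rho$ we get
\[
H(\rho)\le\int_{\bd B_\rho}w\,\bd_\rho w+g(\rho)\le\frac{\alpha(\rho)}{2\pi}\,\rho H'(\rho)+g(\rho)\,,
\]
where $g(\rho):=\int_{\bd B_\rho}|w||\nabla\tilde u|+\int_{B_\rho}(|\nabla w||\nabla\tilde u|+|fw|)$. By \eqref{whit}, both $\int_r^{2r}g\rho^{-2}d\rho$ and $|H(\rho)/\rho-\omega(x,\rho)|$, for $\rho\in[r,2r]$, are at most $b(x,r)/10$. Since $(H/\rho)'\ge-g/\rho^2$, the first claim follows.

Now test \eqref{stat} with $y\mapsto y-y_1$ multiplied by a radial cut-off. As $T$ is traceless, the coarea formula gives, for a.e.\ $\rho$ and all $y_1\in\bd B_\rho$,
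\[
\frac\rho2\le\gamma(B_\rho)\le C\sum_{y\in S\cap\bd B_\rho}h(v(y))\,|y-y_1|+C\rho\int_{\bd B_\rho}|\nabla u|^2+C\rho^{5/2}\,.
\]
If $\omega(x,2r)\le\eps_0$, then for a set of $\rho\in(r,2r)$ of measure at least $r/2$ we have $\sum h(v(y))\le C$ and $\int_{\bd B_\rho}|\nabla u|^2\le8\eps_0$. Taking $y_1\in S$ and $\eps_0$ small, we see that $S\cap\bd B_\rho$ has diameter at least $\rho/C$ for such $\rho$. Hence $\alpha(\rho)\le2\pi/(1+\kappa)$ for a fixed $\kappa\in(0,1)$, and $(H/\rho)'\ge(\kappa H-2g)/\rho^2$ on this set. Integrating gives the second claim with $q=(1+\kappa/8)^{-1}$.
\end{proof}

\subsection{Quiet sequences}
By Proposition~\ref{mono} and \eqref{bdini}, the limit $\omega_0(x):=\lim_{r\to0}\omega(x,r)$ exists for all $x\in S\cap\Omega$. We call a sequence $(x_n,r_n)$, with $x_n\in S$ and $r_n\to0$, \emph{quiet} if $\omega(x_n,Rr_n)\to0$ for every $R>0$. Set
\[
\DD(y,r):=\sum_{k\ge0}\big(\omega(y,2^{-k}r)+2^{-k}r\big)^{1/3}\,,
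\]
and note that $\DD(y,s)\le C\DD(y,r)$ for $s\le r$. For a quiet sequence,
\begin{equation}\label{dini}
\sup\big\{\DD(y,Rr_n)\colon y\in B_{Rr_n}(x_n)\big\}\to0\quad\text{for every }R\,.
\end{equation}
For $y\in S$ this follows by iterating Proposition~\ref{mono} and using \eqref{bdini}. If $d:=\dist(y,S)>0$, the scales $s\ge d/2$ are controlled by those at a nearest point of $S$, while for $s\le d/2$ interior estimates give $\omega(y,s)\le C\big(\frac sd\,\omega(y,d)+s\big)$.

In particular the set $\{\omega_0=0\}$ is relatively open in $S\cap\Omega$. If $x_n\in S$ converges to one of its points and $r_n\to0$, then $(x_n,r_n)$ is quiet.

\section{The Airy function and the proof of Theorem~\ref{main}}\label{sreg}

\subsection{The Airy function}
We work in a disc compactly contained in $\Omega$. Let $N$ be the Newtonian potential of the restriction of $f\nabla u$ to this disc, so that $\Delta N=f\nabla u$. Its gradient is bounded, because $\int_{B_r}|\nabla u|\le Cr^{3/2}$. The matrix $DN+DN^T-(\dive N)\mathrm{Id}$ is symmetric and traceless, with divergence $f\nabla u$. Adding it to the stress in \eqref{stat} we get a symmetric, divergence-free matrix of measures, which is the cofactor of a Hessian. Thus there is a function $W$ with
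\begin{equation}\label{airy}
D^2W=\nu\otimes\nu\,\gamma+A\,dx\,,\qquad\operatorname{tr}A=0\,,\qquad|A|\le C(1+|\nabla u|^2)\,.
\end{equation}
In particular $\Delta W=\gamma$, and $\nabla W\in SBV$ has jump $h(v)\nu$ across $S$.

\begin{lemma}\label{convex}
The function $W$ is continuous. If $\DD(y,r)<\infty$ for some $r$, then $W_y(z):=\lim_{s\downarrow0}(W(y+sz)-W(y))/s$ exists for all $z$, and is a finite convex function. Let $\bd W(y)$ be its subdifferential at $0$. Then
\begin{equation}\label{subgr}
W(y+z)\ge W(y)+p\cdot z-C\,\DD(y,2|z|)\,|z|\quad\text{for all }p\in\bd W(y)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $W^\rho$ be a radial mollification at scale $\rho\le r$. Since $\Delta W=\gamma$ and $\gamma(B_s)\le Cs$, we have $0\le W^\rho-W\le C\rho$; so $W$ is continuous. By \eqref{airy}, in $\overline B_r(y)$ we have $D^2W^\rho\ge-C\rho^{-2}r\eps\,\mathrm{Id}$, where $\eps:=\omega(y,2r)+r$. Choosing $\rho=r\min\{1,\eps^{1/3}\}$ we obtain
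\begin{equation}\label{three}
W(ty'+(1-t)y'')\le tW(y')+(1-t)W(y'')+Cr\big(\omega(y,2r)+r\big)^{1/3}
\end{equation}
for $y',y''\in\overline B_r(y)$ and $t\in[0,1]$.

For $|z|=1$ let $d_z(s):=(W(y+sz)-W(y))/s$. Applying \eqref{three} repeatedly with $y''=y$ and $t\in[1/2,1]$ gives $d_z(s')\le d_z(s)+C\DD(y,2s)$ for $s'\le s$. Hence the limit exists in $[-\infty,\infty)$. It is finite because $d_z(s)+d_{-z}(s)\ge-o(1)$, and it is convex by \eqref{three}. Letting $s'\to0$ gives \eqref{subgr}.
\end{proof}

\subsection{Blow-ups along quiet sequences}\label{blow}
Given a quiet sequence, let $S_n:=(S-x_n)/r_n$, choose $p_n\in\bd W(x_n)$, and set
\[
W_n(z):=\frac{W(x_n+r_nz)-W(x_n)}{r_n}-p_n\cdot z\,.
\]
By \eqref{dini} and \eqref{subgr}, $W_n\ge-o(1)$ on bounded sets. These functions are subharmonic, with means at most $CR$ on $\bd B_R$, so they are locally uniformly bounded. By \eqref{subgr} they are then locally equi-Lipschitz. A subsequence converges locally uniformly to a function $W_\infty$, which is convex by \eqref{three}. Again by \eqref{subgr},
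\begin{equation}\label{usc}
z_n\to z\,,\quad q_n\in\bd W_n(z_n)\,,\quad q_n\to q\quad\Longrightarrow\quad q\in\bd W_\infty(z)\,.
\end{equation}
The measures $\Delta W_n$ are the rescalings of $\gamma$, and give mass at least $\rho/2$ to discs of radius $\rho$ centered on $S_n$. Hence $S_n$ converges locally in the Hausdorff sense to the support of $\Delta W_\infty$.

\subsection{Tangent cones and Lipschitz covering}\label{cones}
Let $x\in S$ satisfy $\omega_0(x)=0$. Taking $x_n=x$, we see that the rescalings of $\gamma$ converge to the conical measure $\Delta W_x$. By the lower bound just mentioned, every half-line in its support carries a density at least $1/4$. So the tangent cone of $S$ at $x$ is unique, and consists of finitely many half-lines, with unit directions $\tau^1,\dots,\tau^k$ and densities $\Theta_i\ge1/4$. Between them $W_x$ is convex and harmonic, hence linear. Thus $\bd W(x)$ is a polygon, possibly a segment, with sides of length $\Theta_i$ orthogonal to $\tau^i$, and
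\begin{equation}\label{balance}
\sum_i\Theta_i\tau^i=0\,.
\end{equation}

Fix a small $\eta>0$. In a neighborhood of $x$ the subgradients are bounded, and \eqref{subgr} gives $(p-p')\cdot(y-y')\ge-\eta|y-y'|$ for $p\in\bd W(y)$ and $p'\in\bd W(y')$. For each $y\in S$ in this neighborhood choose $p_y,q_y\in\bd W(y)$ with $|p_y-q_y|\ge1/4$. Divide these points into finitely many classes, in each of which $p_y$ and $q_y$ are within $\eta$ of fixed vectors $p$ and $q$. Using the pairs $(p_y,q_{y'})$ and $(q_y,p_{y'})$ we find that two points of a class satisfy
\[
|(p-q)\cdot(y-y')|\le3\eta|y-y'|\,.
\]
Hence each class is contained in a Lipschitz graph.

\begin{proposition}\label{flat}
Let $(x_n,r_n)$ be quiet, and assume that the rescalings of $\gamma$ converge to $\Theta$ times the length measure on the horizontal axis. Let $j_n:=\psi(x_n+r_ne_2)-\psi(x_n-r_ne_2)$. Then:
\begin{itemize}
\item[\rm(i)] for large $n$ there are functions $g_n^-\le g_n^+$ on $[-3,3]$, tending to $0$ in the Lipschitz norm, such that $S_n\cap[-3,3]^2$ contains their graphs and lies between them;
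\item[\rm(ii)] $j_n$ is bounded and $\Theta\le\liminf h(j_n)$;
\item[\rm(iii)] if $\Theta<2$, or if $\|v\|_\infty<1$, then $g_n^-=g_n^+$ on $[-1,1]$ for large $n$.
\end{itemize}
\end{proposition}

\begin{proof}
It is enough to argue along subsequences. The limit $W_\infty$ is affine on each half-plane. After subtracting a linear function we have $W_\infty=\Theta|z_2|/2$.

\step{Step 1. Proof of {\rm(i)}.} By \eqref{usc}, the first components of the subgradients of $W_n$ tend to $0$ locally uniformly. Take any $z_n\in S_n\cap B_5$ and $\rho_n\in(0,1]$. The sequence $(x_n+r_nz_n,r_n\rho_n)$ is quiet by \eqref{dini}, and its convex limit depends only on $z_2$, up to a linear function. The corresponding limit set is invariant under horizontal translations and contains $0$. Hence there are $\eta_n\to0$ such that
\[
\dist(z\pm\rho e_1,S_n)\le\eta_n\rho\quad\text{for all }z\in S_n\cap B_5\,,\ \rho\le1\,.
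\]
Start from a point of $S_n\cap[-3,3]^2$, iterate this in both directions, and let $\rho\to0$. We obtain a $2\eta_n$-Lipschitz graph over $[-3,3]$ which passes through that point and is contained in $S_n$. Let $g_n^+$ and $g_n^-$ be the supremum and the infimum of these graphs.

\step{Step 2. The outer regions.} Let $z\in[-2,2]^2$ lie above the graph of $g_n^+$. The discs $B_{s/2}(z+se_2)$, with $s\le1/2$ dyadic, do not meet $S_n$. Apply Poincar\'e's inequality along this chain of discs. For $\nabla W$ the increments are summable, with sum $o(1)$, by \eqref{airy} and \eqref{dini}. For $\psi$ they add up to $O(\sqrt{r_n})$ by Lemma~\ref{growth}. The same holds below $g_n^-$. Therefore, uniformly in the two outer regions,
\begin{equation}\label{outer}
\nabla W_n(z)=\pm\tfrac12\Theta e_2+o(1)\,,\qquad\psi(x_n+r_nz)=\psi(x_n\pm r_ne_2)+o(1)\,.
\end{equation}

\step{Step 3. Proof of {\rm(ii)}.} We describe a competitor in the rescaled coordinates. Since $|D\psi|(B_{3r_n}(x_n))\le Cr_n$, there is $a_n\in(1,2)$ such that the two traces of $\psi$ on each segment $\{\pm a_n\}\times[-2,2]$ agree and have variation at most $C$. In particular $j_n$ is bounded. Choose $\delta_n\to0$ with $\delta_n>\sup|g_n^\pm|$, and let $R_n:=[-a_n,a_n]\times[-\delta_n,\delta_n]$.

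Replace the part of the network in $R_n$ by the two vertical sides and the horizontal midline; the new set is connected. In each half of $R_n$ replace $\psi$ by its reflection from outside across the horizontal side. The new jump is $j_n+o(1)$ on the midline and is bounded on the vertical sides. The new Dirichlet energy in the rectangle is $o(r_n)$. By \eqref{almin},
\[
2a_n\Theta\,r_n\le2a_nh(j_n)\,r_n+o(r_n)\,.
\]

\step{Step 4. Proof of {\rm(iii)}.} Suppose that $d_n:=g_n^+(t_n)-g_n^-(t_n)>0$ for some $t_n\in[-1,1]$. For $|t-t_n|<d_n$ the graphs are distinct at $t$, and the vertical segments between them all lie in a disc of radius $4d_n$. By \eqref{dini} and Fubini's theorem, for a set of such $t$ of positive measure the integral of $|A|+|\nabla\psi|$ on the corresponding unscaled segment is $o(1)$.

Choose $t$ in this set so that the slicing theorem applies to $\nabla W$ and $\psi$. The segment meets $S$ in finitely many points, at least two, where $\psi$ has jumps $v_1,\dots,v_k$. There $\bd_2W$ jumps by $h(v_i)|\nu_2|$ and $\bd_1W$ by $\pm h(v_i)\nu_1$. Since $\bd_1W_n=o(1)$ and $h\ge1/2$, we have $|\nu_2|\to1$. From \eqref{outer} we obtain
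\[
\sum_ih(v_i)=\Theta+o(1)\,,\qquad\sum_iv_i=j_n+o(1)\,.
\]
Thus $k$ and the $v_i$ are bounded. Passing to the limit and using (ii), we get for every index $l$
\[
\sum_ih(v_i)=\Theta\le h\Big(\sum_iv_i\Big)\le h(v_l)+\sum_{i\ne l}|v_i|\,.
\]
But $h(s)\ge|s|$, with equality only for $|s|\ge1$. Since $k\ge2$, all $|v_i|$ are at least $1$. Hence $\Theta\ge2$ and $\|v\|_\infty\ge1$.
\end{proof}

\begin{lemma}\label{smooth}
Let $x\in S$ and $\omega_0(x)=0$. If $S$ is a Lipschitz graph near $x$, then $x$ is regular. If $S$ consists near $x$ of $k\ge3$ Lipschitz arcs issuing from $x$, whose tangents converge at $x$ to distinct directions, then $x$ is a junction.
\end{lemma}

\begin{proof}
In both cases $V(y,r)\le Cr$ for $y\in S$ near $x$, since $|\bd_\tau u|\le1$. Hence $b\le Cr^{1/6}$, and Proposition~\ref{mono} gives $\omega(y,r)\le Cr^\alpha$ near $x$ for some $\alpha\in(0,1/2)$. The local components of the complement of $S$ are Lipschitz domains. By \eqref{airy} and Morrey's lemma, $\nabla W$ and $\psi$ are $C^{0,\alpha}$ on the closure of each of them. Thus the jumps $h(v)\nu$ and $v$ are $C^{0,\alpha}$ on each closed arc. So the arcs are $C^{1,\alpha}$, and $\theta$ and $\bd_\tau u=h'(v)$ are $C^{0,\alpha}$.

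At an interior point of an arc, boundary regularity for the Dirichlet problem shows that $u$ is $C^{1,\alpha}$ from both sides. Then $A$ and $\nabla\psi$ are bounded, so that $\nu$, $v$, $\theta$ and $\bd_\tau u$ are Lipschitz. Hence $u\in C^{1,\beta}$ and $A\in C^{0,\beta}$ from both sides, for all $\beta<1$. Finally $h(v)\nu\in C^{1,\beta}$, and the arc is $C^{2,\beta}$.
\end{proof}

\begin{lemma}\label{junction}
Let $x\in S$ and $\omega_0(x)=0$. If all $\Theta_i$ are less than $2$, or if $\|v\|_\infty<1$, then $x$ is a regular point or a junction.
\end{lemma}

\begin{proof}
Take $d_n\to0$ and an index $i$. By the convergence to the tangent cone there are $x_n\in S$ with $x_n=x+d_n\tau^i+o(d_n)$. Let $r_n:=\kappa_nd_n$. If $\kappa_n\to0$ slowly enough, then $(x_n,r_n)$ satisfies the assumptions of Proposition~\ref{flat} with axis $\R\tau^i$ and density $\Theta_i$. We can also ensure that $x+d_n\tau^i$, and all points of $S\cap\bd B_{d_n}(x)$ in a fixed narrow cone around $\tau^i$, are within $o(r_n)$ of $x_n$. In $B_{r_n}(x_n)$ the set $S$ is then a graph over $\R\tau^i$ with Lipschitz constant $o(1)$, and it crosses $\bd B_{d_n}(x)$ exactly once.

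Since $d_n$ was arbitrary, $S$ consists near $x$ of $k$ Lipschitz arcs whose tangents converge to the $\tau^i$. By \eqref{balance} we have $k\ge2$, and if $k=2$ the two arcs form a Lipschitz graph. Now apply Lemma~\ref{smooth}.
\end{proof}

\begin{lemma}\label{tip}
If $x\in S$ and $\omega_0(x)>0$, then $x$ is a tip.
\end{lemma}

\begin{proof}
Let $x_n\in S\setminus\{x\}$ tend to $x$, and set $d_n:=|x_n-x|$. Along a subsequence, $(S-x)/d_n$ converges to a set $S_\infty$ which meets all circles about $0$, and $u_n(z):=(u(x+d_nz)-u(x))/\sqrt{d_n}$ converges locally uniformly to a function $U$. This function is harmonic outside $S_\infty$, and vanishes on $S_\infty$ by Lemma~\ref{osc}(i). By the same lemma and \eqref{whit}, the rescalings $w_n$ of $w$ satisfy $u_n-w_n\to0$ in $H^1_{\rm loc}$. For a cut-off $\zeta$ we therefore have
\[
\int\zeta|\nabla u_n|^2=-\int w_n\nabla u_n\cdot\nabla\zeta+o(1)\ \longrightarrow\ -\int U\nabla U\cdot\nabla\zeta=\int\zeta|\nabla U|^2\,.
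\]
Thus $\int_{B_\rho}|\nabla U|^2=\omega_0(x)\rho$ for all $\rho$. So equality holds, for a.e.\ $\rho$, in
\[
\int_{B_\rho}|\nabla U|^2=\int_{\bd B_\rho}U\bd_\rho U\le\int_{\bd B_\rho}\Big(\rho|\bd_\rho U|^2+\frac{U^2}{4\rho}\Big)\le\rho\int_{\bd B_\rho}|\nabla U|^2\,.
\]
It follows that, after a rotation, $U=a\sqrt\rho\,\sin(\varphi/2)$ in polar coordinates, with $0\le\varphi\le2\pi$ and $a\ne0$. Hence $S_\infty$ is the positive horizontal half-axis.

The gradient of $U$ is bounded near $e_1$. If $r_n=\kappa_nd_n$ and $\kappa_n\to0$ slowly enough, then $(x_n,r_n)$ is quiet, the sets $(S-x_n)/r_n$ converge to the horizontal axis, and $S\cap\bd B_{d_n}(x)$ is within $o(r_n)$ of $x_n$. Moreover the points $x_n\pm r_ne_2$ can be joined by a circular arc around $x$ along which $\dist(y,S)\ge|y-x_n|/C$. Since $|\nabla\psi|\le C\dist(\cdot,S)^{-1/2}$, we get $|j_n|\le C\sqrt{d_n}$.

Along a further subsequence Proposition~\ref{flat} applies, with $\Theta\le h(0)=1/2$. Thus $x_n$ is regular, and near $x_n$ the set $S$ is an almost radial graph; also $x_n$ is the only point of $S\cap\bd B_{d_n}(x)$. As the sequence was arbitrary, each small circle about $x$ meets $S$ in exactly one point, which is regular. Since $S$ is closed, this point depends continuously on the radius.
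\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Statement (i) follows from Lemmas~\ref{basic} and~\ref{growth}, since $\theta=\max\{1,|v|/(mc)\}$ in the original units.

If $\omega_0(x)=0$, the tangent cone has at least two half-lines, so $x$ disconnects $S$ locally and is not a tip. Hence the tips are the points with $\omega_0>0$. They form a closed subset of $\Omega$ made of isolated points. Together with Subsection~\ref{cones} this proves (ii). Statement (iv) is \eqref{balance}.

If $x\in Z$, then $\omega_0(x)=0$ and some $\Theta_i$ is at least $2$. By \eqref{balance} we have $\sum_i\Theta_i\ge4$, which gives the density bound because $\mu\ge\gamma$. Next, by (ii) and Baire's theorem, every nonempty relatively open subset of $S\cap\Omega$ contains another one which lies in a single Lipschitz graph. As $S$ is connected, the latter contains an arc of the graph, whose interior points are regular by Lemma~\ref{smooth}. So $Z$ is nowhere dense.

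Finally, the density of $\mu$ equals $\theta$ a.e., so $\theta\ge2$ a.e.\ on $Z$. The opposite inequality follows from Theorem~\ref{two}, whose proof does not use it.
\end{proof}

\section{Proof of Theorem~\ref{two}}\label{stwo}

We compare a piece of the network where $\theta>2$ with the boundary of its convex hull, each side of which receives half of the flux.

Note that $\theta=1$ on $S\cap\bd\Omega$. Suppose that the set $S_*$ of the points of $S\cap\Omega$ with $\theta>2$ which lie on no inert segment has positive length.

\step{Step 1. Choice of two points.} Choose a density point $x_0$ of $S_*$ which is not a tip, is a Lebesgue point of $\theta$, and at which $S$ has an approximate tangent line with density one. Proposition~\ref{flat} applies with $x_n=x_0$ and $\Theta=\theta(x_0)>2$. Fix a small $\eta>0$. Below, constants $C$ do not depend on $\eta$ or on the length $\ell$ to be introduced.

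In a small square about $x_0$, the set $S$ lies between two $\eta$-Lipschitz graphs $g^-\le g^+$ contained in $S$. The restrictions $\psi^\pm$ of $\psi$ to the outer regions are H\"older continuous up to the graphs. By \eqref{outer} and Proposition~\ref{flat}(ii), the absolute value of their difference lies between $(2+\Theta)/2$ and $C$. The length of $S$ in the square, and that of $S_*$, are asymptotic to its side. Hence the contact set $\{g^+=g^-\}$ meets the projection of $S_*$ in a set of positive measure.

By the theorems of Lebesgue and Egorov, the density of the contact set tends to $1$ uniformly on a subset of positive measure of this intersection. Choose three close points of that subset, and let $a,b\in S$ be the points above the outer two. Then $\ell:=|a-b|$ is as small as we wish, and there is a point of $S_*$ between $a$ and $b$. We will reach a contradiction by showing that $S$ is an inert segment between $a$ and $b$.

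Choose new coordinates with $\{a,b\}=\{0,\ell e_1\}$. On $[0,\ell]$ the graphs are $C\eta$-Lipschitz, and every component $I$ of $\{g^+>g^-\}$, which we call a gap, satisfies
\begin{equation}\label{gaps}
|I|\le\eta\dist(I,\{0,\ell\})\,.
\end{equation}
In \eqref{stream} we now take $G:=\big(1,-\int_0^{x_2}f(x_1,t)\,dt\big)$, which changes $\psi$ by a Lipschitz function. Rotating by $\pi$ if necessary, we have $j:=\psi^+(0)-\psi^-(0)\in[(2+\Theta)/2,C]$. For small $\ell$ we have $|\psi^\pm-\psi^\pm(0)|\le\eta$ in $B_{2\ell}$. Consider the positive measure
\[
\XX:=\tfrac12|\nabla u-e_1|^2dx+\big(h(v)-v\tau_1\big)\HH^1\trace S\,,
\]
and let $\XX_0$ be its mass on the closed region between the graphs over $[0,\ell]$.

\step{Step 2. The competitor.} Let $k^-\le\min\{g^-,0\}$ and $k^+\ge\max\{g^+,0\}$ be $1$-Lipschitz functions on $[0,\ell]$ which vanish at the endpoints and satisfy $k^-<k^+$ inside. Let $D$ be the closed region between them, and $\mathcal A:=\int_0^\ell(|\dot k^+|^2+|\dot k^-|^2)$. We claim that
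\begin{equation}\label{lens}
\XX(D)\le(j/4+C\eta)\,\mathcal A\,.
\end{equation}
Replace $S\cap D$ by $\bd D$, and replace $\psi$ inside $D$ by the constant $\frac12(\psi^+(0)+\psi^-(0))$. The new network is connected. The new jumps are within $\eta$ of $j/2$, so they exceed $1$. The new bulk flux in $D$ is $G$, with $|G-e_1|\le C|x_2|$, and $\max|k^\pm|^2\le\ell\mathcal A$. Hence the measure $\XX'$ of the competitor satisfies
\[
\XX'(D)\le(j/4+\eta+C\ell^3)\,\mathcal A\,.
\]
The change in $\psi$ has compact support, so $J'(D)=J(D)$. Therefore $F(\cf_*)-F(\cf')=\XX(D)-\XX'(D)$.

To estimate the change of mass, note that $0\le\theta-h(v)\le\sqrt{2(h(v)-|v|)}$ and $\XX(D)\le C\ell$. These give
\[
\big|\mu(D)-J(D)\cdot e_1+|D|\big|\le C(\ell\,\XX(D))^{1/2}\,,
\]
and the same holds for the competitor. Thus $|M(\cf')-L|^2\le C\ell(\XX(D)+\XX'(D))$. For small $\ell$, \eqref{lens} follows from \eqref{almin} with the quadratic error.

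\step{Step 3. A lower bound for $\XX_0$.} Since $h(v)-v\tau_1\ge(1-|\tau_1|)/2$, on any interval the integrals of $|\dot g^\pm|^2$ are bounded by $C$ times the mass of $\XX$ between the graphs. Let $g$ be equal to $g^\pm$ on the contact set and affine on the gaps. We claim that
\begin{equation}\label{lower}
\int_0^\ell|\dot g|^2\le(2/j+C\eta)\,\XX_0\,.
\end{equation}
At a.e.\ contact point, with $\tau$ pointing to the right, $v=\psi^+-\psi^-\ge j-2\eta$. So the contact set contributes to $\XX_0$ at least $j/2-C\eta$ times the integral of $|\dot g|^2$ over it.

Now let $I$ be a gap, $s$ the slope of $g$ on $I$, $D_I$ the region over $I$ between the graphs (graphs included), and $\XX_I:=\XX(D_I)$. Set $(p,q):=\int_{S\cap D_I}v\tau\,d\HH^1$ and $\delta_I:=(|I|\XX_I)^{1/2}$. By the Gauss--Green formula,
\[
(p,q)+\int_{D_I}(\nabla u-G)\,dx=D^\perp\psi(D_I)=\int_I\big[\psi^+\,(1,\dot g^+)-\psi^-\,(1,\dot g^-)\big]dx_1\,.
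\]
We have $\int_I|\dot g^\pm|\le C\delta_I$ and $|D_I|\le C|I|\min\{|I|,\delta_I\}$. Hence $\int_{D_I}|\nabla u-G|\le\eta\delta_I$ for small $\ell$, and
\[
|p|\le(j+2\eta)|I|+\eta\delta_I\,,\qquad\big|q-js|I|\big|\le C\eta\delta_I\,.
\]
Since $\XX_I+p\ge\int_{S\cap D_I}|v|\ge(p+sq)/\sqrt{1+s^2}$, we get
\[
(1+s^2)\XX_I\ge sq-\tfrac12s^2|p|\ge(j/2-C\eta)\,s^2|I|-C\eta\,\XX_I\,.
\]
As $|s|\le C\eta$, summing over the gaps gives \eqref{lower}.

\step{Step 4. The convex hull.} Let $k^+$ be the least concave majorant of $g^+$, and $k^-$ the greatest convex minorant of $g^-$. Suppose that $\mathcal A>0$; then Step~2 applies. The measure $\ddot k^\pm$ is concentrated on $\{k^\pm=g^\pm\}$, and $k^-\le0$, $\ddot k^+\le0$. Integrating by parts we find
\[
\int|\dot k^\pm|^2=\int\dot g^\pm\dot k^\pm\,,\qquad\int\dot k^+\dot k^-\le0\,.
\]
Consequently $\|\dot k^++\dot k^-\|_2^2\le\mathcal A$ and
\[
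\mathcal A=\int\dot g\,(\dot k^++\dot k^-)+\sum_\pm\sum_I\int_I(\dot g^\pm-\dot g)\,\dot k^\pm\,.
\]
The function $\dot g^\pm-\dot g$ has mean zero on each gap, so the corresponding term is at most $C\delta_I\osc_I\dot k^\pm$. If $\varrho\ge0$ is nonincreasing on $(0,\ell)$, then \eqref{gaps} gives
\[
\sum_I|I|(\osc_I\varrho)^2\le\sum_I|I|\osc_I(\varrho^2)\le\eta\int_0^\ell t\,d(-\varrho^2)\le\eta\int_0^\ell\varrho^2\,dt\,.
\]
The same bound holds for nondecreasing $\varrho\ge0$, by symmetry. We apply it to the positive and negative parts of $\dot k^\pm$, and obtain
\[
\mathcal A\le\|\dot g\|_2\,\mathcal A^{1/2}+C(\eta\XX_0\mathcal A)^{1/2}\,.
\]
By \eqref{lower} and \eqref{lens},
\[
\mathcal A\le(2/j+C\sqrt\eta)\,\XX_0\le(1/2+C\sqrt\eta)\,\mathcal A\,,
\]
which is impossible for small $\eta$. Hence $\mathcal A=0$ and $g^\pm=0$ on $[0,\ell]$.

\step{Step 5. The segment is inert.} Its interior points are regular by Lemma~\ref{smooth}. Apply \eqref{lens} with $k^\pm=\pm t\,x_1(\ell-x_1)$. We get $\int_D|\nabla u-e_1|^2=O(t^2)$ as $t\to0$, so $\nabla u=e_1$ on both sides of the segment. Then $-\Delta u=f$ across it, and $v$ is constant, equal to $j>2$. This is the desired contradiction.

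\step{Step 6. Case {\rm(a)}.} Near an inert segment $u-u_0$ is harmonic, and $u$ is affine on the segment. So $u_0$ is analytic along it.

The smooth loads for which $u_0$ is analytic along some segment lie in the union of the closed sets $\mathcal F_k$ defined as follows: $f\in\mathcal F_k$ if there are $x\in\Omega$ with $\dist(x,\bd\Omega)\ge1/k$ and a unit vector $e$ such that $|\bd_e^iu_0(x)|\le k^{i+1}i!$ for all $i$. We check that $\mathcal F_k$ has empty interior. The function $P(x):=\cos x_1+2\cos x_2$ is not a polynomial on any line. By compactness, for every $n$ there is $n'$ such that $\max_{n<i\le n'}|\bd_e^iP(x)|$ has a positive lower bound independent of $x$ and $e$. Add to $u_0$ the function $t^{-n}\zeta(x)P(tx)$, where $\zeta\in C^\infty_c(\Omega)$ equals $1$ near $\{\dist(\cdot,\bd\Omega)\ge1/k\}$. As $t\to\infty$ the load changes by $O(1/t)$ in $C^{n-3}$, and eventually leaves $\mathcal F_k$.

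\step{Step 7. Case {\rm(b)}.} Let $\Omega'$ be a component of $\Omega\setminus S$ adjacent to an inert segment. By unique continuation, $u=x_1-fx_2^2/2$ in $\Omega'$ in suitable coordinates. A continuum of finite length without simple closed curves is a dendrite, and does not separate the plane. So $\bd\Omega'$ contains an arc of $\bd\Omega\setminus S$. There $u=0$, and the arc lies on a parabola.\qed

\section{Proof of Theorem~\ref{stiff}}\label{sstiff}

We return to the original units. The main point is a lower bound for the multiplier. It comes from a second variation in which a deformation is coupled with a correction of the flux, a device familiar from the Mumford--Shah problem \cite{cmm,dea}.

\begin{proposition}\label{lam}
Let $f$ be Lipschitz. There is $\lambda_0>0$ such that, for all large $m$, every solution which is not rigid has $\lambda\ge\lambda_0$.
\end{proposition}

\begin{proof}
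Suppose that $m_n\to\infty$ and $\lambda_n\to0$, with solutions $\mu_n$, supports $S_n$ and displacements $u_n$. We may assume that $u_n\rightharpoonup u$ in $H^1_0(\Omega)$ and that $S_n\to S$ in the Hausdorff distance. Then $\HH^1(S)\le L$ by Go{\l}\k{a}b's theorem, and $-\Delta u=f$ in $\Omega\setminus S$. The minimum in \eqref{relax} is nonincreasing in $m$, so \eqref{square} and Lemma~\ref{basic} give $\frac12\int fu<\CC(0)$. Thus $u\ne u_0$.

\step{Step 1. Strong convergence.} The usual truncation argument bounds $u_n$ uniformly, since the line term has the right sign. By Lemma~\ref{basic}, $\delta_n:=\osc_{S_n}u_n\le L\|f\|_1/m_n$. Let $a_n$ be a value of $u_n$ on $S_n$; we may assume $a_n\to a$. Set $w_n:=(u_n-a_n-\delta_n)_+-(a_n-u_n-\delta_n)_+$. Then $w_n=0$ on $S_n$, and $\nabla(u_n-w_n)\to0$ in $L^2$ by \eqref{trunc}.

By \v Sver\'ak's theorem \cite{sverak}, if planar continua $S_n$ converge to $S$, then weak $H^1$ limits of functions vanishing quasi-everywhere on $S_n$ vanish quasi-everywhere on $S$. Hence, for a cut-off $\zeta$, we can test the equations outside $S_n$ and $S$ with $\zeta w_n$ and $\zeta(u-a)$. As in Lemma~\ref{tip}, this gives $\nabla u_n\to\nabla u$ in $L^2_{\rm loc}(\Omega)$.

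\step{Step 2. A jump of $\nabla u$.} The line density of $F$ is at most $2\lambda_n\theta_n$. So Proposition~\ref{mult}(iii) gives in the limit $-\dive T(\nabla u)=f\nabla u$ in $\Omega$. As $T$ is symmetric and traceless, this is a Cauchy--Riemann system. Therefore $T(\nabla u)\in H^1_{\rm loc}$, then $\nabla u\in L^p_{\rm loc}$ for all $p<\infty$, and finally $T(\nabla u)$ is continuous.

At the zeros of $T(\nabla u)$ the gradient $\nabla u$ is continuous. Near any other point $\nabla u=\chi\xi$, where $\xi$ is continuous and nonzero and $\chi=\pm1$. The function $\chi$ is locally constant outside $S$, hence it is of bounded variation. If it were always locally constant a.e., then $u$ would be $C^1$. Closed sets of finite length are removable for $C^1$ harmonic functions (Painlev\'e's theorem), so we would have $u=u_0$.

Hence $\chi$ has a jump point $x_0$. The blow-up of $\nabla u$ at $x_0$ is curl-free, so in suitable coordinates
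\[
\nabla u(x_0+rz)\to p\operatorname{sign}(z_2)\,e_2\quad\text{in $L^2_{\rm loc}$ as $r\to0$, with $p\ne0$.}
\]

\step{Step 3. The second variation.} Given $X$ and $\phi$, deform the field $\sigma+tD^\perp\phi$ as in \eqref{deform}. Since $f$ is Lipschitz, $Y_t\circ\Phi_t=-tfX+t^2Y'+o(t^2)$ in $L^2$, with $Y'$ quadratic in $X$ and $|Y'|\le C|X|(|X|+|DX|)$. So the bulk cost has a second-order expansion. The coefficient $B(\sigma;X,\phi)$ of $t^2$ is a quadratic form in $(X,\phi)$ which depends continuously on $\sigma\in L^2_{\rm loc}$.

If $\dot M=0$ for the $n$-th solution, then \eqref{almin} and Proposition~\ref{mult}(ii) give
\[
B(\nabla u_n;X,\phi)\ge-C\lambda_nL\|DX\|_\infty^2\,.
\]
The condition $\dot M=0$ is a single linear equation. It follows that $B(\nabla u;\cdot)$ is not negative definite on any two-dimensional space.

Now take $X=r\,g(z)\,e_2$ and $\phi=r\,\varphi(z)$, where $z=(x-x_0)/r$ and $g,\varphi\in C^\infty_c(\R^2)$. The terms coming from $Y_t$ are $O(r^3)$. Expanding $\frac12|D\Phi_t(\nabla u+tD^\perp\phi)|^2/\det D\Phi_t$, we find that $r^{-2}B(\nabla u;X,\phi)$ tends to
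\begin{multline*}
\frac12\int_{\R^2}|\nabla\varphi|^2+p\int_{\R^2}\operatorname{sign}(z_2)\,(\bd_1g\,\bd_2\varphi-\bd_2g\,\bd_1\varphi)\\
=\frac12\int_{\R^2}|\nabla\varphi|^2+2p\int_{\{z_2=0\}}g\,\bd_1\varphi\,dz_1\,.
\end{multline*}
This is negative if $\varphi$ does not vanish identically on the axis and $g$ is a large multiple of $-p\,\bd_1\varphi$. Two horizontal translates of such a pair with disjoint supports span a space on which the form is negative definite. For small $r$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stiff}]
In the units of Subsection~\ref{normal}, Lemma~\ref{basic} and Proposition~\ref{lam} give
\[
|v|\le\frac{\|f\|_1}{\sqrt{2m\lambda_0}}\le\frac14
\]
for large $m$. Hence $\theta=1$, and $Z=\varnothing$ by Lemmas~\ref{junction} and~\ref{tip}. Since \eqref{relax} has a solution by \cite[Theorem~2.2]{abgo}, the two problems have the same minimum and the same solutions.

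Let $x$ be a junction. Suppose that two adjacent arcs, with outgoing fluxes $v_1$ and $v_2$ at $x$, form an angle $\alpha\le\pi/2$ with unit bisector $e$. In $B_r(x)$ replace the arcs by the radii with the same endpoints, except that these two are joined by segments to $x+sre$, which is in turn joined to $x$. In each of the resulting regions use the extension by reflection of $\psi$ from the corresponding Lipschitz sector. These extensions are continuous and have Dirichlet energy $o(r)$ in $B_r(x)$. Letting $r\to0$ and then $s\to0$ in \eqref{almin}, we obtain
\[
\cos\frac\alpha2\le\big(h(v_1)+h(v_2)\big)\cos\frac\alpha2\le h(v_1+v_2)\le\frac58\,,
\]
which is false. So all angles exceed $\pi/2$, and there are exactly three arcs. Their tensions are $\frac12+O(1/m)$, and \eqref{balance} gives the angles.
\end{proof}

\section{Remarks and open questions}\label{sopen}

\begin{remark}
Step~4 in the proof of Proposition~\ref{flat} identifies the only obstruction to being a finite network: several lines, each with asymptotically at least the critical flux $mc$, can be tangent to the same half-line. To first order there is no gain in merging them. We do not know whether their contacts can accumulate, nor whether $Z$ can have positive length.
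\end{remark}

\begin{problem}
Can inert segments occur for a bounded load? If not, then $\theta\le2$ for every solution. For a constant load on a disc, Theorem~\ref{two}(b) shows that this bound would follow from the absence of closed curves, which is the subject of \cite[Problem~6.5(c)]{abgo}.
\end{problem}

\begin{problem}
We have not studied $S$ near $\bd\Omega$, nor the existence of a tangent at a tip. A boundary version of Theorem~\ref{stiff} would show that, for a stiff reinforcement, the whole network is finite.
\end{problem}

\end{document}
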